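# Two paper fans make any number of twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hennessey proved that paper Möbius bands and annuli with any number of half-twists can be made with bounded aspect ratio. We give a short proof in which the twisted part is written down directly as a smooth surface made of two cones. It needs no folded model and no smoothing argument. It also lowers the bound to $2\sqrt3$ for annuli and $2+\sqrt3$ for Möbius bands, below the value $3\sqrt3$ that was conjectured to be optimal.

## 1. Introduction

A *paper band* of aspect ratio $\lambda$ is a $C^\infty$ locally isometric embedding in $\mathbb R^3$ of the flat annulus or Möbius band obtained by gluing the ends of $[0,\lambda]\times[0,1]$. Let $T$ be the linking number of the centerline with the whole boundary, oriented parallel to it. The band has *$n$ half-twists* if $|T|=n$. This agrees with the definition in [H], since each boundary component of an annulus contributes $T/2$.

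**Previous results.** The infimal aspect ratio is $\sqrt3$ for $n=1$ (Schwartz [S]), is $2$ for $n=2$ (Montgomery and Schwartz [MS]), and is at most $3$ for $n=3$ (Brown and Schwartz [BS]). Hennessey [H] found a bound independent of $n$. It is $8$ in the arXiv version and $6$ in the journal version. For Möbius bands, Nienhaus optimized Hennessey's construction to $3\sqrt3+\varepsilon\approx5.196$, and Denne and Patterson [DP] wrote out a proof of that bound. Nienhaus and Schwartz conjectured that $3\sqrt3$ is optimal [S, §3.4 of the arXiv version].

**Theorem.** *Let $n\ge0$ be an integer, and suppose that*
$$\lambda>2\sqrt3\approx3.464\quad\text{if $n$ is even},\qquad \lambda>2+\sqrt3\approx3.732\quad\text{if $n$ is odd}.$$
*Then there is a paper band of aspect ratio $\lambda$ with $n$ half-twists and unknotted centerline. In particular, every $n$ occurs with aspect ratio less than $4$.*

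This contains the main theorem of [H] in both versions, and it disproves the Nienhaus–Schwartz conjecture. We do not claim that the new constants are optimal.

**What is simpler.** The proofs in [H] and [DP] first build a many-layered ribbon folded flat in the plane. Its twisting is found by adding contributions of folds and crossings, as in [DL]. It must then be approximated by smooth bands, by separating the layers and replacing every crease with a pseudofold of Halpern and Weaver [HW], while keeping the band closed, isometric and embedded.

Our band is smooth from the start and closes up exactly. Two planes separate its two cones, which proves embeddedness. The twisting is read off from a single angle function. One lemma serves both parities, and no step relies on a figure.

**The idea.** We keep Hennessey's idea of coiling the paper around a narrow pleated part, his "escape accordion". His creases are parallel, whereas our pleats radiate from a point. Divide a $1\times\sqrt3$ rectangle along its diagonal, which has length $2$. Close each of the two triangles like a fan, with the two pivots at opposite ends of the diagonal. The result is a thin rod of length $2$. The two short sides of the rectangle lie along different halves of the rod, so either can be wound around the rod without meeting the other. Since the rod is thin, winding uses almost no paper.

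## 2. Notation and two standard facts

Write points of $\mathbb R^3=\mathbb R\times\mathbb C$ as $(x,w)$, where $w=y+iz$. The *axis* is the line $w=0$.

Fix $0<\varepsilon<1/4$ and put $J=[\varepsilon,1-\varepsilon]$. A *strip* is a rectangle $[s_0,s_1]\times J$ in the $(s,t)$-plane. Removing the margins of width $\varepsilon$ keeps all cone points off the paper. A band of this width and of length $L$ has aspect ratio $L/(1-2\varepsilon)$ after rescaling. We use polar coordinates
$$(s,t)=(r\sin\varphi,\ r\cos\varphi).$$

**Cones.** Let $\gamma$ be a smooth unit-speed curve on the unit sphere. The map $(s,t)\mapsto r\gamma(\varphi)$ is smooth and locally isometric for $r>0$, because $\gamma$ and $\gamma'$ are orthonormal. It is injective if $\gamma$ is.

**Framings.** A *core* of a band is a curve isotopic in the band to the centerline. Frame a core by any continuous field of lines transverse to the band. Then $T$ is the linking number of the core with its two-sided push-off along these lines. (Shrink the band toward the core, and turn it about the core until it contains the lines.) Thus $T$ depends only on the isotopy class of the framed core. It is even for an annulus and odd for a Möbius band. Adding $m$ full turns to the framing changes $T$ by $\pm2m$, with a sign independent of $m\in\mathbb Z$.

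## 3. The twisted joint

**Lemma.** *Let $N$ be a finite disjoint union of strips, smoothly and isometrically embedded in $\mathbb R^3$. Suppose that $N$ meets a tube $U=\{|w|\le\rho\}$, $\rho>0$, in exactly two flat strip ends,*
$$J\times[0,\rho]\qquad\text{and}\qquad(1+J)\times[0,\rho].$$
*Let $m\in\mathbb Z$. Then these ends can be joined by an additional strip of length $\sqrt3$, whose lengthwise lines connect the point of $N$ at $(t,0)$ to the point at $(1+t,0)$, so that:*

1. *the result has a smooth isometric embedding that differs from $N$ only inside $U$;*
2. *its framed core is isotopic to the centerline of $N$, framed by normal lines, together with the segment $[\frac12,\frac32]$ of the axis, along which the framing turns through the angle $(2m+1)\pi$.*

*Proof.* Throughout, $\delta>0$ is sufficiently small in terms of $m$, $\varepsilon$ and $\rho$. Implied constants may depend on $m$.

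**Step 1. A spherical curve.** Fix smooth functions $\chi,b:\mathbb R\to[0,1]$ such that $\chi=1$ on $(-\infty,1]$, $\chi=0$ on $[2,\infty)$, and $b\not\equiv0$ has compact support in $(0,1)$. For a real parameter $k\ge0$ and for $0\le\psi<\pi/2$, put
$$\theta_m(\psi)=\Big(2\pi m+\frac\pi2\Big)\chi(\psi/\delta)+b(\psi/\delta^2)\sin k\psi,\qquad c(\psi)=\big(\cos\psi,\ e^{i\theta_m(\psi)}\sin\psi\big).$$
The first term of $\theta_m$ makes the coil, and the second makes the pleats. The curve $c$ is injective because its first coordinate is. Its speed is
$$\sqrt{1+\theta_m'(\psi)^2\sin^2\psi}.$$

On $[\delta^2,2\delta]$ this speed is bounded independently of $\delta$ and $k$. The length of $c$ on $[0,2\delta]$ is continuous in $k$, is $O(\delta)$ when $k=0$, and tends to infinity with $k$. Choose $k$ so that this length is exactly $\pi/3+2\delta$.

Reparametrize $c$ by arc length $\varphi$, in the direction of decreasing $\psi$, so that $\psi=0$ corresponds to $\varphi=\pi/3$. Then $\psi=2\delta$ corresponds to $\varphi=-2\delta$. The resulting unit-speed curve $\gamma_m:(-\pi/2,\pi/3]\to S^2$ has these properties:

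- **(a)** $\gamma_m(\varphi)=(\cos\varphi,-\sin\varphi)$ for $\varphi\le-2\delta$, that is, for $\psi\ge2\delta$.
- **(b)** $\gamma_m(\varphi)=\big(\cos(\frac\pi3-\varphi),\ i\sin(\frac\pi3-\varphi)\big)$ for $\varphi$ near $\frac\pi3$.
- **(c)** If $\delta^2\le\psi\le2\delta$, then $\varphi=O(\delta)$ by the speed bound. Hence $\cos\varphi>1-\varepsilon$.
- **(d)** If $0<\psi\le\delta$, then $\gamma_m$ lies in $z>0$, because $\theta_m$ is within $1$ of $2\pi m+\frac\pi2$.

Construct $\theta_0$ and $\gamma_0$ in the same way, with the same $\delta$.

**Step 2. The surface.** Let $S=[-\rho,\sqrt3+\rho]\times J$. The *diagonal* $\varphi=\pi/3$, which is the line through $(0,0)$ and $(\sqrt3,1)$, divides $S$ into a left half $\varphi\le\pi/3$ and a right half. Consider the half-turns
$$\tau(s,t)=(\sqrt3-s,\ 1-t),\qquad \sigma(x,w)=(2-x,\ \bar w)$$
of the plane and of space. The first exchanges the two halves of $S$. Put $F_j(s,t)=r\gamma_j(\varphi)$ for $j=m,0$, and define
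$$F=F_m\ \text{ on the left half},\qquad F=\sigma\circ F_0\circ\tau\ \text{ on the right half}.$$
For a point of the right half, $r$, $\varphi$ and $\psi$ will denote the values at its image under $\tau$.

In the Cartesian coordinates $\xi=r\cos(\frac\pi3-\varphi)$, $\zeta=r\sin(\frac\pi3-\varphi)$ centered at $(0,0)$, we have $\tau(\xi,\zeta)=(2-\xi,-\zeta)$. By (b), both formulas for $F$ therefore equal $(\xi,i\zeta)$ near the diagonal. So $F$ is smooth and locally isometric.

Where $\psi\ge2\delta$, property (a) gives $F=(t,-s)$ on the left half and $F=(1+t,s-\sqrt3)$ on the right half. These are the given flat ends of $N$. Where $\psi\le2\delta$, we have $r=t/\cos\varphi<2$, and so
$$|w|=r\sin\psi\le2\psi\le4\delta<\rho.\tag{1}$$
Thus $F(S)$ lies in $U$ and agrees with $N$ near $\partial U$. Replace $N\cap U$ by $F(S)$. This adds length $\sqrt3$ and matches the ends as stated.

**Step 3. Embeddedness.** The map $F$ is injective on each half. Call the part of a half where $\psi<\delta^2$ its *pleats*.

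Outside its pleats, the left half maps into $x<1$. Indeed, if $\psi\ge2\delta$ then $x=t<1$, and otherwise $x\le r\le(1-\varepsilon)/\cos\varphi<1$ by (c). In the same way, the right half maps into $x>1$ outside its pleats.

Now suppose that a point of the left half and a point of the right half have the same image $(x,w)$. At least one of them lies in the pleats, so $|w|\le2\delta^2$ by (1). Since $r\ge\varepsilon$, both points satisfy
$$\varepsilon\sin\psi\le|w|\le2\delta^2<\varepsilon\sin\delta,$$
so both have $\psi<\delta$. By (d), the first has $z\ge0$ and the second has $z\le0$, in each case with equality only if $\psi=0$. Hence both points lie on the diagonal, where $F$ is injective. This proves assertion 1.

**Step 4. Twisting.** As a core, take the line $t=\frac12$, but in each half replace the short piece $|\varphi|\le2\delta$ by the circular arc $r=\text{const}$ with the same endpoints.

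Follow this core in the left half from $\varphi=-2\delta$ to $\varphi=\pi/3$. Then $r$ is nondecreasing and $\psi$ is strictly decreasing, so $x=r\cos\psi$ increases strictly from $\frac12$ to $1$. In the same way, $x$ goes on increasing from $1$ to $\frac32$ in the right half. The core in $U$ therefore consists of a graph
$$w=g(x),\qquad \tfrac12\le x\le\tfrac32,$$
and two straight segments of the old centerline.

The vectors $c$, $e_\psi=(-\sin\psi,e^{i\theta_m}\cos\psi)$ and $e_\theta=(0,ie^{i\theta_m})$ are orthonormal. The tangent plane of the left cone is spanned by $c$ and $c'=e_\psi+\theta_m'\sin\psi\,e_\theta$, so $e_\theta$ is transverse to it. We may thus frame the core by the lines spanned by
$$(0,ie^{i\theta_m})\ \text{ on the left half},\qquad (0,ie^{-i\theta_0})\ \text{ on the right half}.$$
These lines agree on the diagonal, and they are normal to $N$ along the two segments. Along the graph they turn through $2\pi m+\frac\pi2$ on the left and a further $\frac\pi2$ on the right, for a total of $(2m+1)\pi$.

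Finally, shrink $g$ linearly to $0$. Carry the framing lines along by translation, and lengthen the two segments so that they stay attached. This is an isotopy of framed curves in $U$, because along the graph the framing lines lie in the planes $x=\text{const}$, which the graph crosses transversally. This proves assertion 2. ∎

## 4. Proof of the theorem

**Annuli.** Let $N$ consist of the two flat rectangles
$$J\times[0,3\varepsilon]\qquad\text{and}\qquad(1+J)\times[0,3\varepsilon],$$
and take $\rho=\varepsilon$. Join their ends on the line $w=3\varepsilon$ by the lemma with $m=0$, reflected in the plane $y=3\varepsilon/2$. Then join their ends on the axis by the lemma with arbitrary $m$. This is allowed because the two tubes are disjoint.

Both joints match $x=t$ with $x=1+t$, so the result is an annulus. Its length is $2\sqrt3+6\varepsilon$. Its core is isotopic to the boundary of the planar rectangle $[\frac12,\frac32]\times[0,3\varepsilon]$, and so is unknotted.

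**Möbius bands.** Here $N$ is a single cone, shaped like the nose of a paper airplane. Put $u=1+\varepsilon$ and $\beta=\arctan u>\pi/4$. Define two disjoint arcs of the equator $z=0$ of $S^2$ by
$$\gamma(\varphi)=\begin{cases}(-\cos\varphi,\ \sin\varphi),&-\pi/2<\varphi\le-\beta,\\ (\cos\varphi,\ -\sin\varphi),&\beta\le\varphi<\pi/2.\end{cases}$$
The spherical distance between $\gamma(-\beta)$ and $\gamma(\beta)$ is $\pi-2\beta<2\beta$. We can therefore complete $\gamma$ to a smooth injective unit-speed curve that lies in $z<0$ for $|\varphi|<\beta$. To do so, make a tight U-turn into $z<0$ at $\gamma(-\beta)$, run just below the equator, and make a second tight U-turn to arrive at $\gamma(\beta)$. This arc can be made shorter than $2\beta$. Then add a small oscillation to a piece of it and raise the frequency, as in Step 1, until its length is exactly $2\beta$.

Let $N$ be the image of the strip $[-u,u]\times J$ under
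$$(s,t)\mapsto(1,u)+r\gamma(\varphi).$$
This map equals $(1-t,u+s)$ for $\varphi\le-\beta$, and $(1+t,u-s)$ for $\varphi\ge\beta$. The compact middle part $|\varphi|\le\beta$ misses the axis: it lies in $z<0$, except for its two bounding segments, on which $y=u(1-t)>0$. Hence the lemma applies for small $\rho$.

The joint matches $x=1-t$ with $x=2-t$. In the strip, this matches $(-u,t)$ with $(u,1-t)$, so the result is a Möbius band. Its length is $2+\sqrt3+2\varepsilon$.

Its core is isotopic to the centerline of $N$ closed up by the segment $[\frac12,\frac32]$ of the axis. Seen from the apex $(1,u)$, the centerline traces a subarc of $\gamma$, and the segment fills the equatorial gap between the ends of that subarc. So this closed curve projects injectively to the sphere. Its cone to the apex is then an embedded disc, and the core is unknotted.

**Conclusion.** In each family, assertion 2 of the lemma shows that the framed core with parameter $m$ is, up to isotopy, the one with parameter $0$ with $m$ full turns added. Hence
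$$T_m=T_0\pm2m.$$
As $m$ ranges over $\mathbb Z$, the annuli realize every even value of $T$ and the Möbius bands realize every odd value. Their aspect ratios are
$$\frac{2\sqrt3+6\varepsilon}{1-2\varepsilon}\qquad\text{and}\qquad\frac{2+\sqrt3+2\varepsilon}{1-2\varepsilon},$$
independently of $m$. Both are less than $4$ when $\varepsilon=1/100$. Given $\lambda$ as in the theorem, choose $\varepsilon$ so that the relevant ratio is less than $\lambda$, and then narrow the band about its centerline until the ratio is exactly $\lambda$. ∎
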